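# Nonlinear Klein-Gordon equation and the complex chemical potential of a trapped condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Klein-Gordon equation with a harmonic potential and a mean-field interaction has been proposed as a model of relativistic Bose-Einstein condensates, and its non-relativistic limit has been examined numerically. Here we treat it analytically. We prove that there is no spherical state with finite charge and real chemical potential for any $\alpha=\hbar\omega/mc^2>0$. For small $\alpha$, each non-degenerate Gross-Pitaevskii state continues instead to a locally unique pair of states with complex conjugate chemical potentials. The imaginary part is asymptotically proportional to $\alpha^{-\beta}e^{-8/(3\alpha)}$, where $\beta\hbar\omega$ is the Gross-Pitaevskii chemical potential, and we find the prefactor without assuming weak interactions. We also prove the non-relativistic expansion to all orders in $\alpha$. Finally, we follow the ground-state branch uniformly into the relativistic regime, down to any fixed value of $\mathrm{Re}\,\mu/mc^2$ above $4/\sqrt{16+3\pi^2}$.

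&nbsp;

*Introduction:* Condensates of relativistic bosons appear in models of dark matter and of axion stars [1,2], where they are described by nonlinear Klein-Gordon (KG) equations. A basic question for such models is how their states are related to those of the Gross-Pitaevskii (GP) equation.

Megías, Teixeira, Timóteo and Deppman [3] studied this question with the Feshbach-Villars formalism [4], for bosons in a harmonic potential with an attractive mean field. They solved the KG equation numerically for several values of $\alpha=\hbar\omega/mc^2$. Their curves approach the GP results of Ref. [5] as $\alpha$ decreases, and they observed that the particle number $N$ is smaller than the charge $Q$.

Without interactions, this limit is known to be singular. An unbounded potential coupled to the charge does not bind Dirac particles [6], and the resonances of the linear Dirac and KG oscillators were studied by Giachetti and Grecchi [7]. The linear KG oscillator is an unstable quartic oscillator, whose widths were found by Bender and Wu [8] and established rigorously by Harrell and Simon [9]. Complex KG frequencies in deep wells go back to Ref. [10]. Self-consistent states with a complex chemical potential have also been computed for non-relativistic condensates in open traps [11,12]. For the interacting model of Ref. [3] we know of no existence proof and no formula for the width.

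In this work we construct the finite-charge states of that model and prove their local uniqueness. The main result is Eq. (32), a formula for the imaginary part of the chemical potential that is valid from the GP regime to binding energies of order $mc^2$. In the GP regime it takes the explicit form of Eq. (38), and there we also prove the two observations of Ref. [3]. As in Refs. [8,9], the imaginary part is obtained from the current through the barrier, which we cross with the Langer-Olver method [13]. The end point of the ground-state branch comes from a theorem of Song and Zou on the equation without a trap [14].

&nbsp;

*The relativistic Gross-Pitaevskii equation:* We consider the spherically symmetric solutions of

$$
\nabla^2\psi+\frac{(\mu-V)^2-m^2c^4}{\hbar^2c^2}\,\psi=0,\qquad V=\frac12m\omega^2r^2-\sigma\frac{4\pi\hbar^2|a|}{m}|\psi|^2 . \tag{1}
$$

The case of Ref. [3] is $\sigma=1$, and we also allow the repulsive case $\sigma=-1$. The Feshbach-Villars components are $\varphi,\chi=\frac12[1\pm(\mu-V)/mc^2]\psi$, so the charge density is $|\varphi|^2-|\chi|^2=(\mathrm{Re}\,\mu-V)|\psi|^2/mc^2$. We use the dimensionless variables

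$$
x=\sqrt{\frac{2m\omega}{\hbar}}\,r,\qquad \Phi=\sqrt{8\pi|a|}\,r\psi,\qquad \bar\beta=\frac{\mu-mc^2}{\hbar\omega},\qquad \beta\equiv\mathrm{Re}\,\bar\beta . \tag{2}
$$

A strongly bound condensate is much smaller than the oscillator length. To include this case we introduce a free scale $\kappa>0$, take $\Phi'(0)>0$, and set

$$
y=\kappa x,\quad \Phi=\sqrt{|g|}\,u(y),\quad g=\frac{\sigma\,\Phi'(0)^2}{\kappa^2},\quad \varepsilon=\alpha\kappa^2,\quad \nu=\kappa^{-4},\quad b+i\gamma=\frac{\bar\beta}{\kappa^2}. \tag{3}
$$

Then $\alpha=\varepsilon\sqrt\nu$, and Eq. (1) becomes

$$
u''+W\Big(1+\frac\varepsilon2W\Big)u=0,\qquad W=b+i\gamma-\frac{\nu y^2}4+U,\qquad U=\frac{g|u|^2}{y^2}, \tag{4}
$$

with $u(0)=0$ and $u'(0)=1$. We prescribe $p=(\varepsilon,\nu,b)$ and regard the real numbers $g$ and $\gamma$ as unknowns. The value $g=0$ is the ideal gas.

Let us define

$$
M=\frac{\mathrm{Re}\,\mu}{mc^2}=1+\varepsilon b,\quad v=M-\frac{\varepsilon\nu y^2}{4},\quad w=v+\varepsilon U,\quad P=\frac{1-v^2}{2\varepsilon}=\frac{1+v}{2}\Big(\frac{\nu y^2}4-b\Big). \tag{5}
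$$

In this notation Eq. (4) reads

$$
u''=\Big[P-i\gamma v+\frac{\varepsilon\gamma^2}2-\mathcal N\Big]u,\qquad \mathcal N=(v+i\varepsilon\gamma)U+\frac\varepsilon2U^2 , \tag{6}
$$

and the radial current $J=\mathrm{Im}(\bar uu')$ satisfies

$$
J'=-\gamma\,w|u|^2 . \tag{7}
$$

In the units of Ref. [3], the particle number is $n=|g|\kappa^{-1}\int_0^\infty|u|^2dy$, and the charge is the same integral with the weight $w$. For $M>0$, let $y_K$ be the zero of $v$. We call $q=|g|\kappa^{-1}\int_0^{y_K}w|u|^2dy$ the trapped charge.

&nbsp;

*Introduction of a complex chemical potential:* We say that a solution is a *finite-charge state* if $u/y$ is bounded and $\int_0^\infty(1+y^2)|u|^2dy<\infty$. For $\alpha>0$ this means that $\psi$ is bounded and the charge integral converges absolutely.

Suppose that $\alpha>0$ and $\gamma=0$, and assume only that $u/y$ is bounded and $u\in L^2$. Then $u$ is real. At large $y$ it solves $u''=-(k^2+\mathcal N)u$, where $k=\sqrt{-P}$ grows like $y^2$. Both $k^{-1/2}(k^{-1/2})''$ and $\mathcal N/k=O(u^2/y^2)$ are integrable at infinity. The Liouville-Green theorem (Ref. [13], Ch. 6) therefore gives $u=A_\infty k^{-1/2}[\cos(\int^yk+\mathrm{const})+o(1)]$ with $A_\infty\ne0$. Since $w/k\to-\sqrt{2\varepsilon}$,

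$$
\int_0^Yw\,u^2dy=-A_\infty^2\sqrt{\varepsilon/2}\;Y+o(Y),\qquad Y\to\infty . \tag{8}
$$

Thus *for every $\alpha>0$ there is no finite-charge state with real chemical potential.* The charge of a real solution is meaningful only within a finite radius.

Now take a finite-charge state. On $[j,j+1]$ the bracket in Eq. (6) is $O(j^4)$. The interpolation inequality $\|u'\|\le C(j^2\|u\|+j^{-2}\|u''\|)$ in $L^2(j,j+1)$ then gives $\|u'\|\le Cj^2\|u\|$. Hence any two finite-charge solutions $u_1,u_2$ of the linear equation with this bracket satisfy

$$
\int^\infty|u_1u_2'|\,dy<\infty . \tag{9}
$$

In particular $J$ is integrable, so its limit at infinity vanishes. As $\gamma\neq0$, Eq. (7) yields

$$
\int_0^\infty w|u|^2dy=0 . \tag{10}
$$

The trapped charge is exactly compensated outside $y_K$. Complex conjugation reverses the sign of $\gamma$, so from now on we take $\gamma\ge0$.

&nbsp;

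*Limit states:* There are two kinds of points $p_0=(\varepsilon_0,\nu_0,b_0)$ with $\alpha=0$ that we shall use:

- (I) $\varepsilon_0=0$ and $\nu_0>0$, which gives the GP equation in the trap.
- (II) $\nu_0=0$, $\varepsilon_0\ge0$, $b_0<0$ and $1+\varepsilon_0b_0>0$, which gives a self-bound condensate.

A *limit state* is a real solution $u_0$ of Eq. (4) at such a point, with $\gamma=0$ and $g=g_0$, that tends to zero at infinity. In case (II) we require $g_0>0$. The state may have nodes.

We call $u_0$ *non-degenerate* if $\partial_gu|_{g_0}$ does not tend to zero at infinity. For $g_0\ne0$, the function $Z=u_0+2g_0\partial_gu$ is the regular solution of the linearized equation. The condition is then the usual one, that the linearized operator has no radial zero mode.

Let $P_0$ be the function $P$ at $p_0$, and let $[\,\cdot\,]_+$ denote the positive part. We associate with a limit state the constants

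$$
\mathcal Q_0=\int_0^\infty w\,u_0^2\,dy>0,\qquad K=\lim_{y\to\infty}P_0(y)^{1/4}\,u_0(y)\exp\int_0^y\sqrt{[P_0]_+} . \tag{11}
$$

We shall see that this limit exists and is not zero. For $\varepsilon,\nu>0$ we define the action $\theta(y)=\int_y^\infty\sqrt{[P]_+}$. With $y=\Lambda s$ and $\Lambda=2/\sqrt{\varepsilon\nu}$, one has $v=M-s^2$ and

$$
2\theta(0)=\frac{S(M)}\alpha,\qquad S(M)=2\sqrt2\int_0^\infty\sqrt{[F(s)]_+}\,ds,\qquad F(s)=1-(M-s^2)^2 . \tag{12}
$$

In the next three sections we fix a non-degenerate limit state and continue it to nearby $p$ with $\varepsilon,\nu>0$. We first choose a large matching radius $R$, and then let $p\to p_0$. The positive constants $C$ and $c_0$ may change from line to line. They do not depend on $p$, and they depend on $R$ only when written as $C_R$. The symbol $\asymp$ denotes upper and lower bounds with such constants. Note that $c_0\alpha^{-1/2}\le\Lambda\le C\alpha^{-1}$.

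&nbsp;

*Solution outside the condensate:* Let $y_K<y_1<y_2<y_T$ be the radii where $v=0,-\frac14,-\frac12,-1$. They are of order $\Lambda$, as are their differences, and $y_T$ is the outer turning point. From Eq. (5) and $P'=\nu yv/2$ we obtain

$$
P\asymp1+\nu y^2,\qquad y|P'|+y^2|P''|\le CP\qquad(R\le y\le y_2). \tag{13}
$$

Moreover, $\theta(y_2)\ge c_0/\alpha$ and $\theta(y_K)-\theta(y_2)\ge c_0/\alpha$.

On $[R,\infty)$ we introduce the Langer variable $\zeta$, defined by $\zeta\zeta'^2=P$, $\zeta(y_T)=0$ and $\zeta'<0$. Then $\theta=\frac23[\zeta]_+^{3/2}$. Since $\Lambda^2P=2F/\alpha^2$, the function $\alpha^{2/3}\zeta$ depends only on $s$ and $M$. It is smooth across the simple zero of $F$. At large $s$ it behaves, together with its derivatives, as a negative multiple of $s^2$. Let

$$
\mathcal A=\sqrt\pi\,|\zeta'|^{-1/2}\big[\mathrm{Bi}(\zeta)-i\,\mathrm{Ai}(\zeta)\big],\qquad \ell=|\zeta'|^{-1}(1+|\zeta|)^{-1/2}. \tag{14}
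$$

The differential equation, the Wronskian and the asymptotic forms of the Airy functions (Ref. [13], Ch. 11) give

$$
\mathcal A''=(P+E)\mathcal A,\qquad \mathrm{Im}(\bar{\mathcal A}\mathcal A')=-1,\qquad |\mathcal A|^2\asymp\ell\,e^{2\theta},\qquad \Big|\frac{\mathrm{Im}\,\mathcal A}{\mathcal A}\Big|\le Ce^{-2\theta}, \tag{15}
$$

where

$$
E=|\zeta'|^{1/2}\big(|\zeta'|^{-1/2}\big)''=|P|^{1/4}\big(|P|^{-1/4}\big)''-\frac{5P}{16\zeta^3}. \tag{16}
$$

Everywhere $\ell\le|P|^{-1/2}$. On $[R,y_2]$ we have $\ell\asymp P^{-1/2}\le C$, and the second form of $E$ gives $\ell|E|\le C(y^{-2}+|\theta'|/\theta^2)$. For $y\ge y_2$, the scaling of $\zeta$ gives $\ell\le C\Lambda s^{-2}$ and $|E|\le Cy^{-2}$. There, $\ell|E|\,dy\le C\alpha|F|^{-1/2}s^{-2}ds$. Integrating these bounds,

$$
\int_Y^\infty\ell|E|\,dy\le C\,(Y^{-1}+\alpha),\qquad Y\ge R. \tag{17}
$$

The term $-i\gamma v$ in Eq. (6) is not an integrable perturbation at infinity. We absorb its leading effect in the comparison function

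$$
f(y)=e^{-\eta(y-R)}\,\frac{\mathcal A(y)}{\mathcal A(R)},\qquad \eta=\gamma\sqrt{\varepsilon/2}. \tag{18}
$$

This function has no zeros, and by Eq. (15)

$$
|f|^2\le Ce^{-c_0(y-R)}\quad(R\le y\le y_2),\qquad |f|^2\le e^{-c_0/\alpha}s^{-2}e^{-2\eta(y-R)}\quad(y\ge y_2). \tag{19}
$$

For $u$ proportional to $fh$, Eq. (6) becomes

$$
(f^2h')'=f^2Dh,\qquad D=\gamma B-E-\mathcal N,\qquad B=\sqrt{2\varepsilon}\,\frac{\mathcal A'}{\mathcal A}-iv . \tag{20}
$$

For $y\ge2y_T$ the Airy asymptotics give $\mathcal A'/\mathcal A=-i\sqrt{-P}+O(1/y)$. Since $v<0$ there, $B=-i(\sqrt{v^2-1}+v)+O(1/y)=O(s^{-2}+y^{-1})$. For $y\le2y_T$, the quantities $y$, $\ell$, $E$ and $B$ are bounded by powers of $1/\alpha$. Hence there is a fixed $d\ge1$ such that

$$
\int_R^\infty y\,\ell\,\big(|B|+|E|\big)\,dy\le\alpha^{-d}. \tag{21}
$$

We restrict $\gamma$ to $0\le\gamma\le\alpha^{d+1}$, and solve Eq. (20) in the form

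$$
h(y)=1+\int_y^\infty G(y,t)D(t)h(t)\,dt,\qquad G(y,t)=\mathcal A(t)^2\int_y^te^{-2\eta(t-z)}\frac{dz}{\mathcal A(z)^2}. \tag{22}
$$

The second relation in Eq. (15) says that $\mathcal A^{-2}=-(\mathrm{Im}\,\mathcal A/\mathcal A)'$. We integrate by parts in $z$, using the last bound in Eq. (15) and the monotonicity of $\theta$. The weight $e^{-2\eta(t-z)}$ has total variation at most one. Together with $\partial_yG=-f(t)^2/f(y)^2$, this gives

$$
|G(y,t)|+\ell(y)\,|\partial_yG(y,t)|\le C\ell(t),\qquad t\ge y. \tag{23}
$$

The $\gamma$-derivatives of $G$ and $\partial_yG$ obey the same bound with an extra factor $t$, because $(t-z)e^{-2\eta(t-z)}$ has variation at most $2t$.

To make Eq. (22) a closed equation for $h$, we write

$$
u=u(R)\,\frac{fh}{h(R)},\qquad U=\frac{\tau\,|fh|^2}{y^2|h(R)|^2},\qquad \tau=g|u(R)|^2, \tag{24}
$$

and treat $\tau\in[-1,1]$ as a parameter. We work in the ball of continuous functions with $\sup|h-1|\le\frac12$. In this ball Eq. (19) gives $\int_Y^\infty\ell|\mathcal N|\le C(Y^{-1}+\alpha)$ and $\int_R^\infty y\ell|\mathcal N|\le C$. The same bounds hold for the derivatives of $\mathcal N$ with respect to $h$ and $\tau$. Also, $\gamma\int_R^\infty\ell|B|\le\alpha$.

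By Eqs. (17) and (23), the right-hand side of Eq. (22) is therefore a contraction of the ball, with constant at most $C(R^{-1}+\alpha)$. For large $R$ it has a unique fixed point, which satisfies

$$
|h(y)-1|+\ell(y)|h'(y)|\le C\,(y^{-1}+\alpha). \tag{25}
$$

The contraction is continuously differentiable, in the real sense, in $h$, $\tau$ and $\gamma$. Consequently $h$ and $\ell h'$ have bounded $\tau$-derivatives. By Eq. (21), their $\gamma$-derivatives are $O(\alpha^{-d})$.

At $p_0$ the same construction applies with $\gamma=0$ and

$$
f_0=\Big(\frac{P_0(R)}{P_0(y)}\Big)^{1/4}e^{-\int_R^y\sqrt{P_0}},\qquad \ell=P_0^{-1/2},\qquad E=P_0^{1/4}\big(P_0^{-1/4}\big)'',
$$

the kernel being $f_0(t)^2\int_y^tf_0^{-2}$. It gives a real fixed point $h_0$. As $p\to p_0$, the functions $f$, $f'$, $E$ and $G$ converge to these limits on bounded sets. The part $t>Y$ of each integral is uniformly $O(Y^{-1}+\alpha)$. Thus the contractions converge uniformly on the ball, together with their derivatives in $h$ and $\tau$. It follows that the logarithmic derivative

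$$
\mathcal D(\tau,\gamma)=f'(R)+h'(R)/h(R)
$$

converges to a real function $\mathcal D_0(\tau)$ in $C^1[-1,1]$, uniformly in $\gamma$.

The limit state itself has the form of Eq. (24). To see this, evaluate $\mathcal N$ on the bounded function $u_0$, so that $\int_R^\infty\ell|\mathcal N|\le C/R$. With this $\mathcal N$ held fixed, Eq. (22) is linear and has a solution $h_0$ in the ball. Both $f_0h_0$ and $u_0$ are decaying solutions of $u''=(P_0-\mathcal N)u$. They are proportional, since $P_0-\mathcal N\ge c_0$ for large $R$. Hence $u_0(R)\neq0$ and

$$
K=\frac{u_0(R)\,P_0(R)^{1/4}}{h_0(R)}\exp\int_0^R\sqrt{[P_0]_+}\ \ne0 . \tag{26}
$$

We take $R$ so large that also $|g_0|u_0(R)^2<\frac12$.

&nbsp;

*Matching with the condensate:* On $[0,R]$ let $u$ be the solution of the initial-value problem (4). It depends smoothly on $(p,g,\gamma)$ near $(p_0,g_0,0)$. We continue it beyond $R$ by Eq. (24). The result solves Eq. (4) exactly when

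$$
\Delta(g,\gamma)\equiv\frac{u'(R^-)}{u(R)}-\mathcal D\big(g|u(R)|^2,\gamma\big)=0 . \tag{27}
$$

As $p\to p_0$, the function $\Delta$ converges with its $g$-derivative to a real function $\Delta_0(g)$, and $\Delta_0(g_0)=0$. Suppose that $\Delta_0'(g_0)=0$. Then the $g$-derivative of the continued function at $p_0$ would be $C^1$ across $R$. It would coincide with $\partial_gu|_{g_0}$ and would decay at infinity, contrary to non-degeneracy.

Therefore, in a fixed interval around $g_0$, the equation $\mathrm{Re}\,\Delta=0$ has exactly one root $g(\gamma)$. This root tends to $g_0$ uniformly in $\gamma$, and $|g'(\gamma)|\le C_R\,\alpha^{-d}$.

For the imaginary part we integrate Eq. (7) on both sides of $R$:

$$
|u(R)|^2\,\mathrm{Im}\,\Delta=J(R^-)-J(R^+)=-\gamma\int_0^{y_T}w|u|^2dy-J(y_T).
$$

With $g=g(\gamma)$, the remaining condition is thus

$$
\gamma=\Gamma(\gamma)\equiv\frac{-J(y_T)}{\int_0^{y_T}w|u|^2dy}. \tag{28}
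$$

The denominator tends to $\mathcal Q_0$, by Eq. (19) and dominated convergence. For the numerator, Eqs. (15), (18) and (24) give the identity

$$
-J(y_T)=\frac{|u(R)|^2\,e^{-2\eta(y_T-R)}}{|\mathcal A(R)|^2\,|h(R)|^2}\,\Big[\,|h|^2-|\mathcal A|^2\,\mathrm{Im}(\bar hh')\Big]_{y=y_T}. \tag{29}
$$

The bracket tends to one by Eq. (25), since $|\mathcal A(y_T)|^2\le C\ell(y_T)$. Also $\eta y_T\to0$, and $|\mathcal A(R)|^2=P_0(R)^{-1/2}e^{2\theta(R)}[1+o(1)]$. Using Eqs. (12) and (26), we find

$$
\Gamma(\gamma)=\frac{K^2}{\mathcal Q_0}\,e^{-S(M)/\alpha}\,[1+o(1)]
$$

uniformly for $0\le\gamma\le\alpha^{d+1}$.

The factor $|\mathcal A(R)|^{-2}$ is exponentially small and does not depend on $\gamma$. The other factors in $\Gamma$ have $\gamma$-derivatives bounded by powers of $1/\alpha$. Hence $\Gamma$ is a contraction of $[0,\alpha^{d+1}]$, and its unique fixed point is positive. By Eq. (19), the corresponding solution decays exponentially, so it is a finite-charge state. The same bound and the convergence on bounded intervals show that $\sup_y|u-u_0|/y\to0$.

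&nbsp;

*Uniqueness of the relativistic state:* Let us now consider any finite-charge state with $\gamma>0$ and

$$
|g-g_0|+|\gamma|+\sup_{y>0}\frac{|u-u_0|}{y}<\delta, \tag{30}
$$

where $\delta\le1/R$ is small. We must show that it belongs to the family constructed above.

For $y\ge R$ the mean field $U$ is small. The real part of the bracket in Eq. (6) is then at least $P/2$ on $[R,y_2]$, so $(|u|^2)''\ge P|u|^2$ there. The maximum principle gives

$$
|u|^2\le Ce^{-c_0(y-R)}+y_2^2\,e^{-c_0(y_2-y)}. \tag{31}
$$

Since $y_2-y_1\ge c_0\Lambda$, on $[R,y_1]$ the second term can be absorbed in the first by reducing $c_0$.

Equation (6) bounds $u'(y_K)$ by a power of $1/\alpha$ times the maximum of $|u|$ on $[y_K-1,y_K]$. Hence $|J(y_K)|\le e^{-c_0\Lambda}$. On the other hand, Eqs. (30) and (31) give $\int_0^{y_K}w|u|^2\ge\mathcal Q_0/2$ for small $\delta$ and $p$ near $p_0$. By Eq. (7), $\gamma\le Ce^{-c_0/\sqrt\alpha}\le\alpha^{d+1}$.

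For $y\ge y_1$ we have $w\le v/2<0$. The vanishing of the total charge, Eq. (10), then implies $\int_{y_1}^\infty|v||u|^2\le C$. In this region $|\mathcal N|\le C|v||u|^2/y^2$ and $\ell/y^2\le C/\Lambda$. Altogether, $\int_R^\infty\ell|\mathcal N|\le C(R^{-1}+\Lambda^{-1})$.

With this $\mathcal N$ held fixed, Eq. (22) has a solution $h$ in the ball. The Wronskian of $u$ and $fh$ is constant, and it is integrable by Eq. (9), so it vanishes. Thus $u$ has the form of Eq. (24), $h$ is the fixed point found above, and $(g,\gamma)$ solves Eq. (27). We have proved the following result.

**Theorem.** *Let $u_0$ be a non-degenerate limit state. There is a $\delta>0$ such that, for every $p$ with $\varepsilon,\nu>0$ close enough to $p_0$, Eq. (4) has exactly two finite-charge states $(u,g,\gamma)$ satisfying Eq. (30). They are complex conjugates and have zero total charge. As $p\to p_0$, the left-hand side of Eq. (30) tends to zero, $\int_0^{y_K}w|u|^2dy\to\mathcal Q_0$, and*

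$$
\boxed{\;|\gamma|=\frac{K^2}{\mathcal Q_0}\,\exp\Big(-\frac{S(M)}{\alpha}\Big)\,[1+o(1)]\;} \tag{32}
$$

*with $K$, $\mathcal Q_0$ and $S$ given by Eqs. (11) and (12).*

&nbsp;

*Ground-state branch:* We next check the hypothesis of the theorem for the positive limit states. In case (II) with $\varepsilon_0>0$, the function $\phi=\sqrt{\varepsilon_0g_0}\,u_0/y$, written in the radial variable $y/\sqrt{\varepsilon_0}$, solves

$$
-\nabla^2\phi+\frac{1-M^2}{2}\,\phi=M\phi^3+\frac12\phi^5 . \tag{33}
$$

Song and Zou (Ref. [14], Theorem 1.2(iii)) consider $-\nabla^2\phi+\lambda\phi=b_1\phi^3+b_2\phi^5$ in $\mathbb R^3$ with $\lambda,b_1,b_2>0$. They prove that a positive radial $H^1$ solution exists if and only if $\lambda<3\pi^2b_1^2/(64b_2)$, and that it is then unique and non-degenerate. For Eq. (33) the condition is

$$
M_*<M<1,\qquad M_*=\frac{4}{\sqrt{16+3\pi^2}}\approx0.592 . \tag{34}
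$$

For $\varepsilon_0=0$ the positive limit state also exists and is unique. If $\nu_0=0$, this is Kwong's theorem [15]. If $\nu_0>0$, testing the equation with the oscillator ground state shows that $g_0$ has the sign of $\frac32-\beta$, where $\beta=b_0/\sqrt{\nu_0}$. For $\beta<\frac32$, Hirose and Ohta [16] show that there is exactly one positive radial decaying solution. For $\beta=\frac32$ the state is the Gaussian. For $\beta>\frac32$ it is the minimizer of the repulsive GP functional, which is strictly convex in the density.

The non-degeneracy of these states is known in the attractive case [17,18]. We include a short verification, based on the generalized Pohozaev identity of Ref. [18].

If $g_0=0$, then $z=\partial_gu$ satisfies $(u_0z'-u_0'z)'=-u_0^4/y^2$, so $z$ cannot decay. If $g_0\neq0$, the ratio $\xi=Z/u_0$ satisfies $\xi(0)=1$ and $(u_0^2\xi')'=-2g_0u_0^4\,\xi/y^2$. For $g_0<0$ the Wronskian $u_0^2\xi'$ increases from zero, so $Z$ cannot decay. For $g_0>0$ we define

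$$
H=y^{2/3}\Big[\frac{u_0'^2}{2}-\frac{u_0u_0'}{3y}-\Big(\frac1{18y^2}+\frac{P_0}2\Big)u_0^2+\frac{g_0u_0^4}{4y^2}\Big],\qquad
T=y^{2/3}\Big[\xi'u_0\Big(u_0'-\frac{u_0}{3y}\Big)+\frac{g_0\,\xi\,u_0^4}{2y^2}\Big].
$$

Differentiation gives

$$
H'=y^{-1/3}\Big(\frac2{27y^2}+\frac{2b_0}3-\frac{5\nu_0y^2}{12}\Big)u_0^2,\qquad T'=-2\xi'H . \tag{35}
$$

The function $H$ vanishes at both ends, and it first increases and then decreases. Hence $H>0$. Near the origin $\xi'<0$, so $T$ increases from zero. At a first zero of $\xi'$, the equation for $\xi$ would force $\xi\le0$ and thus $T\le0$, which is impossible. Therefore $T$ is positive and increasing for all $y$. A decaying $Z$ would give $T\to0$, because $u_0$ decays exponentially and $u_0'/u_0=O(y)$. So $Z$ does not decay.

We can now join the two regimes. Fix $M_1\in(M_*,1)$ and $\beta_1\ge\frac32$, consider the range

$$
-\frac{1-M_1}{\alpha}\le\beta\le\beta_1, \tag{36}
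$$

and choose $\kappa^4=1+\beta^2$. As $\alpha\to0$, the point $p$ approaches, uniformly in this range, the compact curve

$$
\mathcal C=\Big\{(0,\,1-b^2,\,b):-1\le b\le\frac{\beta_1}{\sqrt{1+\beta_1^2}}\Big\}\cup\big\{(\varepsilon,0,-1):0\le\varepsilon\le1-M_1\big\}.
$$

Each point of $\mathcal C$ has a unique positive limit state, and this state is non-degenerate. The real matching equation, built with $f_0$, continues it to a positive limit state at the neighbouring points of $\mathcal C$. By uniqueness, $g_0$, $K$, $\mathcal Q_0$ and $u_0/y$ (in the supremum norm) are continuous along $\mathcal C$.

We cover $\mathcal C$ by finitely many small neighbourhoods in which the theorem applies. In each of them the state with $\gamma>0$ depends continuously on $p$, since the equations that determine it do. For small $\alpha$, the uniqueness statement makes these states agree on the overlaps.

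We conclude that *for all small $\alpha$ there is a continuous branch of finite-charge states over the whole range (36).* By compactness, Eq. (32) holds uniformly on this branch, with $K$ and $\mathcal Q_0$ evaluated at a point of $\mathcal C$ nearest to $p$. At fixed $M<1$ the limiting profile solves Eq. (33), so the convergence to the GP equation is not uniform along the branch. For $0<M\le M_*$ there is no positive limit state.

&nbsp;

*Non-relativistic limit:* Let us take $\kappa=1$ and fix $\beta$. Let $\Phi_0$ be a non-degenerate GP state, with $n_0=\int_0^\infty\Phi_0^2\,dx$. By Eq. (11), $\Phi_0\sim A\,x^{\beta-1/2}e^{-x^2/4}$ at large $x$, for some $A\neq0$. Only the ratio $A^2/n_0$ will enter, and for $g_0=0$ it is to be computed from $u_0$.

From Eqs. (11) and (32),

$$
|\gamma|=\frac{Y\,\Phi_0(Y)^2}{2n_0}\,e^{-2\theta(Y)}\,[1+o(1)],
$$

where first $\alpha\to0$ and then $Y\to\infty$. In the same limit, the substitution $t=x^2/4-\beta$ gives

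$$
\theta(Y)=\int_{Y^2/4-\beta}^{2/\alpha}\sqrt{1-\frac{\alpha t}2}\,\Big[1-\frac\beta{2t}+O(t^{-2})\Big]dt=\frac4{3\alpha}-\frac{Y^2}4+2\beta-\frac\beta2\ln\frac{32}{\alpha Y^2}+o(1). \tag{37}
$$

The dependence on $Y$ cancels, and we obtain

$$
\boxed{\;|\mathrm{Im}\,\bar\beta|=\frac{A^2}{2n_0}\,e^{-4\beta}\Big(\frac{32}\alpha\Big)^{\beta}\,e^{-8/(3\alpha)}\,[1+o(1)]\;} \tag{38}
$$

The exponential is the same for all states. The interaction changes both the prefactor and the power of $\alpha$.

As a check, the ideal gas has $\beta=\frac32$ and $A^2/n_0=\sqrt{2/\pi}$. Equation (38) then gives $(2\pi)^{-1/2}(32/\alpha)^{3/2}e^{-6-8/(3\alpha)}$. For $g=0$, a rescaling turns Eq. (4) into the oscillator $-\partial_x^2+x^2/4-\lambda x^4/4$ with $\lambda=\alpha/(8M^{3/2})$, up to exponentially small terms. The Bender-Wu formula [8,9] for its first odd level is $(2\pi)^{-1/2}(4/\lambda)^{3/2}e^{-1/(3\lambda)}$, which agrees with our result.

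We turn to the corrections in powers of $\alpha$, assuming $g_0\ne0$. For $\gamma=0$, the function $\phi=\Phi/x$ obeys

$$
-\nabla^2\phi-W\phi=\frac\alpha2W^2\phi,\qquad W=\beta-\frac{x^2}4+\sigma\phi^2 . \tag{39}
$$

Let $L=-\nabla^2+x^2/4-\beta-3\sigma\phi_0^2$, and let $\|\phi\|_{(l)}=\sup_x(1+x)^l|\phi|$. By non-degeneracy, $L^{-1}$ maps radial $L^2$ functions boundedly into $H^2\subset L^\infty$. At large $x$ one has $L(1+x)^{-l}\ge(1+x)^{-l}$. The maximum principle then shows that $L^{-1}$ is bounded in each norm with $l\ge2$. Equation (39) therefore has a unique formal solution $\sum_j\alpha^j\phi_j$ starting at $\phi_0$, with rapidly decreasing coefficients. The first correction solves $L\phi_1=\frac12W_0^2\phi_0$, where $W_0$ is $W$ evaluated on $\phi_0$.

Put $X=\alpha^{-1/4}$. Let $\phi$ be any real solution of Eq. (39) with $|\phi-\phi_0|\le\delta$ on $[0,3X]$, for a small fixed $\delta$. The argument that led to Eq. (31) gives $|\phi|+|\phi'|\le Ce^{-c_0x}$ on $[0,2X]$. We cut $\phi$ off smoothly between $X$ and $2X$. The resulting function $\tilde\phi$ is bounded in each weighted norm. It solves Eq. (39) up to an error that is, in each of these norms, smaller than any power of $\alpha$.

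Let $e_k=\tilde\phi-\sum_{j\le k}\alpha^j\phi_j$. Subtracting the equations and applying $L^{-1}$, we first find $\|e_0\|_{(2)}\le C\delta\|e_0\|_{(2)}+C\alpha$. Hence $e_0=O(\alpha)$. With this information the same subtraction gives

$$
\|e_k\|_{(l)}\le C_{k,l}\big(\alpha\|e_k\|_{(l+4)}+\alpha^{k+1}\big).
$$

Iterating $k+1$ times shows that $\|e_k\|_{(l)}=O(\alpha^{k+1})$. Thus, for all $k$ and $l$,

$$
\phi=\phi_0+\alpha\phi_1+\dots+\alpha^k\phi_k+O\big(\alpha^{k+1}(1+x)^{-l}\big),\qquad 0\le x\le X. \tag{40}
$$

This holds whatever the behaviour of the real solution beyond $3X$.

Equation (40) also holds for the finite-charge state. Indeed, let us compare that state with the real solution that has the same $g$ and $\gamma=0$. By Gronwall's inequality they differ on $[0,3X]$ by at most $C\gamma e^{CX^2}\le e^{-c_0/\alpha}$. Beyond $X$, Eq. (19) shows that the finite-charge state and its contributions to $n$ and $q$ are smaller than any power of $\alpha$.

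Consequently $n$ and $q$ have asymptotic expansions to all orders. Using $L\,\partial_\beta\phi_0=\phi_0$ and $\int W_0\Phi_0^2=\int\Phi_0'^2$, we find

$$
q=n_0+\alpha\int_0^\infty\big(\Phi_0'^2+W_0^2\,\Phi_0\,\partial_\beta\Phi_0\big)dx+O(\alpha^2),\qquad
\frac nq=1-\frac\alpha{n_0}\int_0^\infty\Phi_0'^2\,dx+O(\alpha^2). \tag{41}
$$

When $Q$ is understood as the trapped charge, the second relation proves the inequality $N<Q$ of Ref. [3] for small $\alpha$. To leading order, $1-N/Q$ is the kinetic energy per particle in units of $mc^2$.

&nbsp;

*Discussion and conclusions:* We have shown that the KG equation with a harmonic potential and a mean-field interaction has no spherical finite-charge state with a real chemical potential. For small $\alpha$, the non-degenerate GP states continue to locally unique conjugate pairs of neutral states, in which the trapped charge is compensated by antiparticles beyond the barrier.

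The approach to the GP equation seen numerically in Ref. [3] holds to every order in $\alpha$. To all these orders, the real solutions that stay near the GP profile agree with the finite-charge states inside the trap. The imaginary part of the chemical potential lies beyond the expansion, and is given by Eq. (38). Its general form, Eq. (32), holds uniformly along the ground-state branch down to any fixed $\mathrm{Re}\,\mu/mc^2>M_*$.

The non-existence result holds for every $\alpha>0$. The other results are asymptotic, and we have not computed an explicit range of $\alpha$ for them. All of them concern the time-independent equation (1). As in Refs. [11,12], a state with complex $\mu$ is an exact mode of its own mean field held fixed. For $\mathrm{Im}\,\mu>0$, the trapped charge of this mode grows at the relative rate $2\,\mathrm{Im}\,\mu/\hbar$ while negative charge flows outwards. Whether the nonlinear time evolution follows these states adiabatically remains open, as does the behaviour of the branch near $M_*$ at fixed $\alpha$.

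&nbsp;
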